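\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainconjecture}[mainthm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}

\title[The codegree isomorphism problem]
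{The codegree isomorphism problem\\ via cyclic Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hung and Moret\'o conjectured that a nontrivial finite group whose
character codegrees all occur in a nonabelian simple group $H$ is
isomorphic to $H$. They proved this, together with a related conjecture
on extensions of $H$, for the alternating groups, the sporadic groups,
and several families of Lie type of small rank. We give a simpler proof,
in which one congruence for character degrees takes the place of
Lusztig's classification of characters. Like theirs, it starts from
their earlier theorem comparing the codegrees of two simple groups. A
short further argument extends both conjectures to every nonabelian
simple group.
\end{abstract}

\maketitle

\section{Introduction}

All groups other than algebraic groups are finite. For $\chi\in\Irr(G)$,
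the number
\[\cod(\chi):=|G:\ker(\chi)|/\chi(1)\]
is the \emph{codegree} of $\chi$. We write $\cod(G)$ and $\cd(G)$ for the
sets of codegrees and degrees of the irreducible characters of $G$. In
Problem~20.79 of the Kourovka Notebook \cite{Kou}, Qian asks whether a
nonabelian simple group is determined by its set of codegrees. Hung and
Moret\'o \cite{HM2} put forward a stronger statement.

\begin{mainconjecture}\label{conj:A}
If $H$ is a nonabelian simple group and $G\neq1$ is a group, then
$\cod(G)\subseteq\cod(H)$ holds exactly when $G\cong H$.
\end{mainconjecture}

They approached it through a second conjecture.

\begin{mainconjecture}\label{conj:B}
Let $H$ be a nonabelian simple group and $p$ a prime divisor of $|H|$.
Suppose that $G$ is perfect and $G/N=H$, where $N$ is an elementary
abelian $p$-group on which $H$ acts faithfully and irreducibly. Then
$\chi(1)_p<|N|$ for some faithful $\chi\in\Irr(G)$.
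\end{mainconjecture}

Our first purpose is to give a simpler proof of their main theorem.

\begin{mainthm}[Hung--Moret\'o]\label{thm:C}
Conjectures~\ref{conj:A} and \ref{conj:B} are true for the alternating
groups, the sporadic groups, and the simple groups of types
${}^2B_2$, ${}^2G_2$, ${}^2F_4$, $G_2$, ${}^3D_4$, $F_4$, ${}^2E_6$,
$A_{\leq3}$, ${}^2A_{\leq6}$, $C_2$, $C_3$, and $B_3$.
\end{mainthm}

The longest part of \cite{HM2} deals with central extensions. It proves
the following theorem for all $S$ except
$\mathrm{P}\Omega^\pm_{2n}(q)$ with $n\geq4$ and $q$ odd, a case left
open there.

\begin{mainthm}\label{thm:D}
Let $G$ be a quasisimple group whose center has prime order $r$, and let
$S=G/\bZ(G)$. Then $\chi(1)/r\notin\cd(S)$ for some faithful
$\chi\in\Irr(G)$. In particular, $\cod(G)\nsubseteq\cod(S)$.
\end{mainthm}

The proof in \cite{HM2} uses Lusztig's Jordan decomposition, an analysis
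of disconnected centralizers in conformal symplectic groups, and
L\"ubeck's computer-generated lists of character degrees. We use none of
these. The new idea is to compare degrees modulo a prime $\ell$ whose
Sylow subgroup $D$ is cyclic with abelian centralizer. By Dade's theory,
the degrees prime to $\ell$ are then congruent, up to sign, to the orbit
lengths of the cyclic group $\bN(D)/\bC(D)$ on the characters of
$\bC(D)$. One computation with these orbits treats the types $B_n$, $C_n$,
$D_n$, ${}^2D_n$, $E_6$, ${}^2E_6$, and $E_7$ together. The same congruence
handles the covers of the sporadic groups and nearly all the exceptional
covers.

For Conjecture~\ref{conj:B}, the issue is whether $|N|^2>|H|_p$. In
\cite{HM2} this is checked against bounds on Brauer character degrees due
to Jansen, James, M\"uller, and Landazuri--Seitz--Zalesskii, and against
the table of minimal permutation degrees. We use group orders and
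elementary abelian subgroups instead, and Steinberg's tensor product
theorem in the defining characteristic. The inequality turns out to fail
only for natural modules of classical groups. For these it is enough to
induce a character from a subgroup that fixes a vector, and we obtain
the following.

\begin{mainthm}\label{thm:E}
Conjectures~\ref{conj:A} and \ref{conj:B} are true for every nonabelian
simple group. In particular, Problem~20.79 of \cite{Kou} has a positive
answer.
\end{mainthm}

Besides \cite{HM2}, the closest earlier work is that of Tong-Viet
\cite{TV}, who answered Qian's question for the exceptional groups of Lie
type and for $\PSL_n(q)$. His proof uses L\"ubeck's lists, the
Landazuri--Seitz--Zalesskii bounds, and the second cohomology of the
natural module. References for individual families can be found in
\cite{TV}. To our knowledge, Theorem~\ref{thm:E} is new.

Several things are kept from earlier work. As in \cite{HM2} and \cite{TV},
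we use the classification of finite simple groups and the following
theorem from a separate paper, which we do not reprove
\cite[Theorem~B]{HM1}:
\begin{equation}\label{eq:HM}
\text{if $S$, $H$ are nonabelian simple and $\cod(S)\subseteq\cod(H)$,
then $S\cong H$.}
\end{equation}
The division into central and noncentral extensions follows \cite{HM2}.
So do the short arguments for the covers of the alternating, linear, and
unitary groups (the authors of \cite{HM2} credit Tiep with ideas for the
classical groups). These arguments are included, and no result of
\cite{HM2} or \cite{TV} is assumed.

Section~\ref{sec:2} proves Theorem~\ref{thm:D}, and Section~\ref{sec:3}
deduces Conjecture~\ref{conj:A} from Conjecture~\ref{conj:B}. The proof of
Theorem~\ref{thm:C} ends in Section~\ref{sec:4}. Section~\ref{sec:5} is
needed only for Theorem~\ref{thm:E}.

\section{Degrees of faithful characters of quasisimple groups}
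\label{sec:2}

We prove Theorem~\ref{thm:D} in this section. The first two lemmas use
the following notation. Let $Z$ be a central subgroup of a group $X$, and
let $\ell$ be an odd prime not dividing $|Z|$. Assume that a Sylow
$\ell$-subgroup $D$ of $X$ is cyclic and nontrivial, and that
$C:=\bC_X(D)$ is abelian. Put
\[E:=\bN_X(D)/C\quad\text{and}\quad e:=|E|.\]
As an $\ell'$-subgroup of $\operatorname{Aut}(D)$, the group $E$ is cyclic,
$e$ divides $\ell-1$, and $E$ acts freely on the nontrivial characters of
$D$. We write $E_\theta$ for the stabilizer of $\theta\in\Irr(C)$.

\begin{lem}\label{lem:residues}
For every $\lambda\in\Irr(Z)$, the sets
\[\{\pm\chi(1):\chi\in\Irr(X|\lambda),\ \ell\nmid\chi(1)\}
\quad\text{and}\quad\{\pm|E:E_\theta|:\theta\in\Irr(C|\lambda)\}\]
have the same image $R_\lambda$ in $\F_\ell^\times$. Moreover,
$e\in R_\lambda$.
\end{lem}

\begin{proof}
We quote a consequence of Dade's theory of cyclic blocks \cite{Dade},
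proved by Isaacs and Navarro \cite[Theorem~2.1]{IN}. If $B$ is an
$\ell$-block of $X$ whose defect group is the cyclic Sylow subgroup $D$,
and $\ell\nmid k$, then $B$ and its Brauer correspondent in $\bN_X(D)$
contain equally many irreducible characters of degree
$\equiv\pm k\pmod\ell$.

The two blocks lie over the same character of $Z$, because their central
characters agree on $Z$. Characters of $\ell'$-degree lie in blocks of
maximal defect. So, by Brauer's first main theorem, we may replace $X$ by
$\bN_X(D)$. Since $E$ is cyclic, each $\theta\in\Irr(C)$ extends to its
inertia group, and the irreducible characters of $\bN_X(D)$ over $\theta$
have degree $|E:E_\theta|$. This proves the first assertion.

For the second, take a faithful $\mu\in\Irr(D)$ and extend
$\mu\times\lambda$ from $D\times Z$ to $\theta\in\Irr(C)$. Then
$E_\theta=1$.
\end{proof}

\begin{lem}\label{lem:test}
Let $r$ be a prime and $\lambda\in\Irr(Z)$. Suppose that
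$\chi(1)/r\in\cd(X/Z)$ for all $\chi\in\Irr(X|\lambda)$.
\begin{enumerate}
\item If $C=D\times Z$, then $\ell$ divides $r^4-1$.
\item If $\ell>2r$, then $|E_\theta|=r$ for some $\theta\in\Irr(C)$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypothesis gives $r\neq\ell$ and $R_\lambda\subseteq rR_{1_Z}$.

(1) Here $R_\lambda$ and $R_{1_Z}$ both equal $R:=\{\pm1,\pm e\}$. Thus
$R=rR$, and the order of $r$ in $\F_\ell^\times$ divides
$|R|\in\{2,4\}$.

(2) Since $e\in R_\lambda$, there is $\theta\in\Irr(C)$ such that
$e\equiv\pm re/k\pmod\ell$, where $k=|E_\theta|$. Hence
$k\equiv\pm r\pmod\ell$, so $k$ is $r$ or $\ell-r$. But $k$ divides
$\ell-1$, whereas $(\ell-1)/2<\ell-r<\ell-1$.
\end{proof}

From now on $G$, $S$, and $r$ are as in Theorem~\ref{thm:D}. We count the
Tits group as sporadic. A simple group of Lie type then has the form
$X/\bZ(X)$, where $X=\bG^F$ for a simple simply connected algebraic group
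$\bG$ and a Steinberg endomorphism $F$. By \cite[Theorem~5.1.4]{KL}, $X$ is
the full covering group unless the simple group is one of
\begin{equation}\label{eq:exc}
\begin{gathered}
\Al_5,\ \Al_6,\ \Al_8\cong\SL_4(2),\ \PSL_3(2),\ \PSL_3(4),\
\PSU_4(2),\ \PSU_4(3),\ \PSU_6(2),\\
\Sp_6(2),\ \Omega_7(3),\ \Omega_8^+(2),\ {}^2B_2(8),\ G_2(3),\ G_2(4),\
F_4(2),\ {}^2E_6(2).
\end{gathered}
\end{equation}

\begin{prop}\label{prop:small}
Theorem~\ref{thm:D} is true if $S$ is sporadic, alternating, or listed in
\eqref{eq:exc}.
\end{prop}

\begin{proof}
Here $r\in\{2,3\}$. If $S$ is $\Al_5$, $\Al_6$, or $\PSU_4(2)$, then $G$ has
a faithful irreducible character of degree $2r$ \cite{Atlas}, and
$2\notin\cd(S)$.

For $S=\Al_n$ with $n\geq10$ we follow \cite[Proposition~2.1]{HM2}. A
basic spin character of $G$ has degree $2^{\lfloor n/2\rfloor-1}$. By
\cite[Theorem~5.1]{BBOO}, a prime power greater than $1$ in $\cd(S)$ must
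equal $n-1$. However, $2^{\lfloor n/2\rfloor-2}$ is $8$ for $n=10,11$, and
exceeds $n-1$ for $n\geq12$.

The remaining groups with nontrivial Schur multiplier are listed below.
Each has a self-centralizing Sylow subgroup of the indicated prime order
$\ell$ \cite{Atlas}.
\[
\begin{array}{c|l}
\ell&S\\ \hline
7&\Al_7,\ \Al_8,\ \Al_9,\ J_2,\ \PSL_3(2),\ \PSL_3(4),\ \PSU_4(3),\
\Sp_6(2),\ \Omega_8^+(2)\\
11&M_{12},\ M_{22},\ HS,\ McL,\ \PSU_6(2)\\
13&Suz,\ Fi_{22},\ \Omega_7(3),\ {}^2B_2(8),\ G_2(3),\ G_2(4)\\
17&F_4(2)\\
19&J_3,\ O'N,\ {}^2E_6(2)\\
23&Co_1\\
29&Ru,\ Fi_{24}'\\
47&B
\end{array}
\]
Since $\ell$ divides neither $2^4-1$ nor $3^4-1$, the result follows from
Lemma~\ref{lem:test}(1) with $X=G$, $Z=\bZ(G)$, and $\lambda\neq1_Z$.
\end{proof}

We may now assume that $G=X/Z_0$, where $X=\bG^F$ and $Z_0$ has index $r$
in $Z:=\bZ(X)$. Fix $\lambda\in\Irr(Z)$ with kernel $Z_0$. Every member of
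$\Irr(X|\lambda)$ is a faithful character of $G$. As $Z\neq1$, the next
two propositions cover all the possible types.

\begin{prop}\label{prop:coxeter}
Theorem~\ref{thm:D} is true if $S$ has type $B_n$ or $C_n$ $(n\geq2)$,
$D_n$ or ${}^2D_n$ $(n\geq4)$, $E_6$, ${}^2E_6$, or $E_7$.
\end{prop}

\begin{proof}
Let $F$ define an $\F_q$-structure on $\bG$. Put $\delta=2$ for the
twisted types and $\delta=1$ for the others. Since $r$ divides $|Z|$, it
has the value shown below and divides $q^\delta-1$. The table also gives
the (twisted) Coxeter number $h$ and the order of a (twisted) Coxeter
torus $T=\bT^F$.
\[
\begin{array}{c|c|c|c}
\text{type}&r&h&|T|\\ \hline
B_n,\ C_n,\ {}^2D_n&2&2n&q^n+1\\
D_n&2&2n-2&(q^{n-1}+1)(q+1)\\
E_6&3&12&(q^2+q+1)(q^4-q^2+1)\\
{}^2E_6&3&18&q^6-q^3+1\\
E_7&2&18&(q+1)(q^6-q^3+1)
\end{array}
\]
We have $h>2$ and $(q,h)\neq(2,6)$, so Zsigmondy's theorem gives a prime
$\ell$ modulo which $q$ has order $h$. Then $\ell>h\geq2r$, and $\ell$
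divides neither $|Z|$ nor the order of the Weyl group $W$.

Write the action of $F$ on $\bT$ as $q\tau$, with $\tau$ of order $h$. We
use the following standard consequences of Springer's theory \cite{Spr},
as stated in \cite[\S2.1]{Dudas}. The torus $T$ contains a Sylow
$\ell$-subgroup $D$ of $X$; this subgroup is cyclic with $\bC_X(D)=T$; and
$E=\bN_X(D)/T$ is $\bC_W(\tau)=\langle\tau^\delta\rangle$, of order
$h/\delta$. Since $F$ is trivial on $T$, the generator
$\sigma:=\tau^{-\delta}$ of $E$ acts on $T$ as $t\mapsto t^{q^\delta}$.

Suppose that the theorem fails. By Lemma~\ref{lem:test}(2), some
$\theta\in\Irr(T)$ has $|E_\theta|=r$. Then
$E_\theta=\langle\sigma^{h/(\delta r)}\rangle$, so the order of $\theta$
divides
\[g:=\gcd(|T|,x-1),\quad\text{where }x:=q^{h/r}.\]
Outside the row $D_n$, the number $|T|$ divides $1+x+\dots+x^{r-1}$, which
is congruent to $r$ modulo $x-1$. So $g$ divides $r$, and hence
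$q^\delta-1$. Thus $\sigma$ fixes $\theta$, and $|E_\theta|=h/\delta>r$.
In the row $D_n$, the number $g$ divides $2(q+1)$, and hence $q^2-1$. Thus
$\sigma^2$ fixes $\theta$, and $|E_\theta|\geq n-1>r$. Both conclusions
contradict the choice of $\theta$.
\end{proof}

We write $\PSL_n^+$ for $\PSL_n$ and $\PSL_n^-$ for $\PSU_n$. The next
proof is essentially that of \cite[Proposition~2.4]{HM2}.

\begin{prop}\label{prop:typeA}
Theorem~\ref{thm:D} is true if $S=\PSL_n^\epsilon(q)$.
\end{prop}

\begin{proof}
Recall that $S$ is not in \eqref{eq:exc}. If $n=2$, then $q$ is odd, say
$q\equiv\eta\pmod4$ with $\eta=\pm1$. The character table of $\SL_2(q)$
shows that $q-\eta$ is the degree of a faithful irreducible character and
that $\cd(S)=\{1,(q+\eta)/2,q-1,q,q+1\}$. This set does not contain
$(q-\eta)/2$.

Let $n\geq3$ and $w:=(q^n-\epsilon^n)/(q-\epsilon)$. Over each nontrivial
character of its center, $\SL_n^\epsilon(q)$ has an irreducible Weil
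character of degree $w$ \cite{Tiep,TZ97}. By \cite[Theorem~1.1]{TZ96}, every
nontrivial irreducible character of $S$ has degree at least $w-1$, except
for $S=\PSL_4(3)$, where $w=40$ and the least such degree is $26$. Since
$r\leq q-\epsilon<w$, we have $1<w/r\leq w/2$. Hence $w/r\notin\cd(S)$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:D}. The second
follows because a faithful $\chi\in\Irr(G)$ has codegree
$|S|/(\chi(1)/r)>1$.

\section{From Conjecture~\ref{conj:B} to Conjecture~\ref{conj:A}}
\label{sec:3}

For $N\trianglelefteq G$, let $\Irr(G|N)$ be the set of irreducible
characters of $G$ that are nontrivial on $N$. The following count replaces
the Clifford theory used in \cite[Proposition~4.2]{HM2} and
\cite[Lemma~2.3]{TV}.

\begin{lem}\label{lem:count}
If $|N|$ divides $\chi(1)$ for all $\chi\in\Irr(G|N)$, then $|N|^2$ divides
$|G/N|$.
\end{lem}

\begin{proof}
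The squares of these degrees add up to $|G|-|G/N|=|G/N|(|N|-1)$, and
$|N|-1$ is prime to $|N|$.
\end{proof}

The next proof follows the outline of \cite[Theorem~3.1]{HM2}.

\begin{thm}\label{thm:reduction}
A nonabelian simple group $H$ that satisfies Conjecture~\ref{conj:B} also
satisfies Conjecture~\ref{conj:A}.
\end{thm}

\begin{proof}
Let $G\neq1$ and $\cod(G)\subseteq\cod(H)$. The inclusion passes to
quotients of $G$. No codegree of $H$ is a prime: $|H|/\psi(1)=p$ would
give $|H|<p^2$, so $H$ would have a normal Sylow $p$-subgroup. Hence every
simple quotient of $G$ is nonabelian, and is isomorphic to $H$ by
\eqref{eq:HM}.

Suppose that $G$ is not simple. Passing to a quotient, we may assume that
$G/N\cong H$ for a minimal normal subgroup $N$. If there is a second
minimal normal subgroup, then $G\cong N\times H$, so $N$ is a simple
quotient and $G\cong H\times H$. For $1_H\neq\psi\in\Irr(H)$ we then get
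$\cod(\psi\times\psi)=|H|^2/\psi(1)^2>|H|$, which is impossible.

So $N$ is the only minimal normal subgroup of $G$. Hence $G$ is perfect
and every $\chi\in\Irr(G|N)$ is faithful, of codegree $|N||H|/\chi(1)$.
It follows that
\begin{equation}\label{eq:div}
\chi(1)/|N|\in\cd(H)\quad\text{for all }\chi\in\Irr(G|N),
\end{equation}
and $|N|^2$ divides $|H|$ by Lemma~\ref{lem:count}.

Suppose that $N$ is a product of $k$ isomorphic nonabelian simple groups,
so that $\bC_G(N)=1$. Outer automorphism groups of simple groups are
solvable, so $k>1$. Then $H$ permutes the $k$ factors transitively, hence
faithfully, and $|N|$ divides $k!$. This is impossible: for a prime $p$
dividing $|N|$, the power $p^k$ divides $|N|$ but not $k!$.

Thus $N$ is an elementary abelian $p$-group, and $p$ divides $|H|$. If
$\bC_G(N)=G$, then $G$ is quasisimple with center $N$ of order $p$, and
\eqref{eq:div} contradicts Theorem~\ref{thm:D}. Otherwise $\bC_G(N)=N$,
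and \eqref{eq:div} contradicts Conjecture~\ref{conj:B}.
\end{proof}

\section{Theorem~\ref{thm:C}}\label{sec:4}

Suppose that $G$, $N$, $H$, $p$ form a counterexample to
Conjecture~\ref{conj:B}. Since $\bC_G(N)=N$, the subgroup $N$ is the only
minimal normal subgroup of $G$. So all members of $\Irr(G|N)$ are
faithful, and their degrees are divisible by $|N|$. By
Lemma~\ref{lem:count}, the faithful irreducible $\F_pH$-module
$V:=\Irr(N)$ satisfies
\begin{equation}\label{eq:small}
|V|^2\leq|H|_p.
\end{equation}
We determine all modules with this property. The first step is a weak
form of estimates that go back to Burnside.

\begin{lem}\label{lem:GL}
If $\ell\neq p$ are primes and $d\geq1$, then $|\GL_d(p)|_\ell<p^{2d}$.
\end{lem}

\begin{proof}
We compute the $\ell$-part of $\prod_{i=1}^d(p^i-1)$. For odd $\ell$, let
$o$ be the order of $p$ modulo $\ell$, and let $k=\lfloor d/o\rfloor$.
Since $\ell<p^o$,
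\[|\GL_d(p)|_\ell=(p^o-1)_\ell^{\,k}\,(k!)_\ell
\leq(p^o-1)^k\ell^k<p^{2d}.\]
For $\ell=2$, let $k=\lfloor d/2\rfloor$. Since $2p+2<p^2$,
\[|\GL_d(p)|_2=(p-1)_2^{\,d}\,(p+1)_2^{\,k}\,(k!)_2
\leq(p-1)^d(2p+2)^k<p^{2d}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:cross}
Let $H$ be a nonabelian simple group with a faithful $\F_pH$-module $V$
satisfying \eqref{eq:small}. Then $H$ is of Lie type in characteristic
$p$.
\end{prop}

\begin{proof}
Write $|V|=p^d$ and $|H|_p=p^b$, so that $2d\leq b$.

Suppose that $H=\Al_n$. If $p$ is odd, an elementary abelian $2$-subgroup
of rank $2\lfloor n/4\rfloor$ is diagonalizable on $V$, whence
$2d\geq4\lfloor n/4\rfloor>(n-1)/2\geq b$. If $p=2$, take an elementary
abelian $3$-subgroup of rank $\lfloor n/3\rfloor$. Its nontrivial
irreducible $\F_2$-modules have dimension $2$ and kernel of index $3$,
whence $2d\geq4\lfloor n/3\rfloor>n-2\geq b$. So $H$ is not alternating.

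Now suppose that $H$ is sporadic, or of Lie type in a characteristic other
than $p$. By Lemma~\ref{lem:GL}, $p^b$ is the largest prime power dividing
$|H|$. We apply a theorem of Artin \cite[Theorem~3.3]{KLST}, which is also
used in \cite{HM2}. It says that the largest prime power dividing the
order of a simple group of Lie type is a power of the characteristic,
except for $\PSL_2(q)$ with $q$ a Mersenne prime or $q+1$ a Fermat prime,
$\PSL_2(8)$, $\PSU_3(3)$, and $\PSU_4(2)$.

If a prime $\ell\neq p$ divides $|H|$, then $d$ is at least the order $o$
of $p$ modulo $\ell$. In the Mersenne case $p=2$ and $q=2^b-1$, and
$\ell=q$ gives $d\geq b$. In the Fermat case, and for $J_1$, we have $b=1$.
For the other groups the order of $H$ \cite{Atlas} gives the following
values, with $b$ in brackets.
\[
\begin{array}{c|c|c|l}
p&\ell&o&H\ [b]\\ \hline
2&7&3&\PSU_3(3)\,[5]\\
2&5&4&M_{11}\,[4],\ M_{12}\,[6],\ M_{22}\,[7],\ M_{23}\,[7],\ J_2\,[7]\\
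2&17&8&He\,[10]\\
2&11&10&HS\,[9],\ O'N\,[9],\ M_{24}\,[10],\ HN\,[14],\ Co_2\,[18]\\
2&13&12&{}^2F_4(2)'\,[11],\ Suz\,[13],\ Fi_{22}\,[17],\ Co_1\,[21]\\
2&47&23&B\,[41]\\
2&29&28&Ru\,[14],\ J_4\,[21],\ M\,[46]\\
3&5&4&\PSU_4(2)\,[4],\ J_3\,[5],\ McL\,[6],\ Co_3\,[7]\\
3&7&6&\PSL_2(8)\,[2],\ Th\,[10]\\
3&17&16&Fi_{23}\,[13],\ Fi_{24}'\,[16]\\
5&7&6&Ly\,[6]
\end{array}
\]
In every case $2d>b$, a contradiction.
\end{proof}

The argument in the defining characteristic is of a standard kind; compare
\cite[\S5.4]{KL} and, for $\PSL_n(q)$, \cite{TV}.

\begin{prop}\label{prop:natural}
Let $H$ be a simple group of Lie type in characteristic $p$, and $V$ a
faithful irreducible $\F_pH$-module satisfying \eqref{eq:small}. Then, as
a subgroup of $\GL(V)$, the group $H$ is one of
\[\SL_n(q)\ (n\geq5),\quad\SU_n(q)\ (n\geq9),\quad
\Sp_n(q)\ (n\geq8),\quad\Omega_n^\epsilon(q)\ (n\geq10),\]
acting on its natural module.
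\end{prop}

\begin{proof}
Write $H=X/\bZ(X)$ with $X=\bG^F$ as before, regarding type $B_m$ as $C_m$
when $p=2$. Let $q=p^a$ be the field parameter of $H$; for the Suzuki and
Ree groups this means the order of the field. If $\bG$ has $\nu$ positive
roots, then $|H|_p\leq q^\nu$.

\smallskip
(i) The module $V\otimes\overline{\F}_p$ is the sum of the distinct Galois
conjugates of an irreducible module $M$. If there are $f$ of them, then
$|V|=p^{f\dim M}$ and $M^{(p^f)}\cong M$. By Steinberg's theorems
\cite{St}, there is a unique expression
\[M\cong M_0\otimes M_1^{(p)}\otimes\dots\otimes M_{a-1}^{(p^{a-1})}\]
with $p$-restricted irreducible $\bG$-modules $M_i$. (For the Suzuki and
Ree groups, the highest weights are required to be supported on the short
simple roots.)

Let $I\subseteq\mathbb{Z}/a\mathbb{Z}$ be the set of indices with $M_i$
nontrivial, and put $t=|I|$. The $q$-th power map acts on $X$ trivially or
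as a graph automorphism, so twisting $M$ by $p$ translates $I$ by $1$.
Hence $I+f=I$, which gives $t\geq a/f$. Therefore
$|V|\geq q^{(\dim M)/t}$, and \eqref{eq:small} yields
\[2\dim M\leq t\nu.\]
Let $c$ be the least dimension of a nontrivial $M_i$. Then
$c^2\geq\dim\bG>2\nu$. If $t\geq2$, we get
$(\dim M)/t\geq c^t/t\geq c^2/2>\nu$, which is too large. So $t=1$, and
$a$ divides $f$. Replacing $M$ by a conjugate, we may assume that $M$ is
restricted, with $\dim M\leq\nu/2$.

\smallskip
(ii) Every Weyl group orbit of weights of $M$ now has length at most
$\nu/2$. If a dominant weight involves the fundamental weight $\omega_k$,
its orbit is at least as long as that of $\omega_k$.

In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, the shortest orbits of
fundamental weights have lengths $6$, $24$, $27$, $56$, $240$, while $\nu$
is $6$, $24$, $36$, $63$, $120$. So $\bG$ is classical, of rank $m$ say.

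In type $A_m$, the orbit of $\omega_k$ has length $\binom{m+1}{k}$, and
$\nu=\binom{m+1}{2}$. In types $B_m$, $C_m$, $D_m$, it has length
$2^k\binom{m}{k}$, or $2^{m-1}$ for the last two nodes of $D_m$, and $\nu$
is $m^2$, $m^2$, $m(m-1)$, respectively. Thus $m\geq4$, and the dominant
weights of $M$ involve only $\omega_1$ and, in type $A_m$, $\omega_m$. In
type $A_m$, a weight involving both has an orbit of length $2\nu$.

Up to duality, then, $M$ has highest weight $j\omega_1$ with $1\leq j<p$.
As $p\nmid j$, the weight $j\omega_1-\alpha_1=(j-2)\omega_1+\omega_2$ also
occurs in $M$. It involves $\omega_2$, so it cannot be dominant. Hence
$j=1$.

\smallskip
(iii) So $M$ is the natural module or its dual, of dimension $n$ say. We
have $f=a$, except in the unitary case, where $M^{(q)}\cong M^*\not\cong M$
and $f=2a$. Thus $H$ is a classical group acting on its natural module
$V$, of order $q^n$ or $q^{2n}$. The stated bounds on $n$ now follow from
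\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Propositions~\ref{prop:cross} and \ref{prop:natural},
Conjecture~\ref{conj:B} can fail only for the groups listed in
Proposition~\ref{prop:natural}. None of these occurs in
Theorem~\ref{thm:C}. Now apply Theorem~\ref{thm:reduction}.
\end{proof}

\section{Further cases}\label{sec:5}

For natural modules, \cite{HM2} and \cite{TV} use the vanishing of
$H^2(H,N)$, in cases where it is known, to split the extension. We need
less: it suffices to extend one character of $N$ to a large enough
subgroup of $G$.

\begin{lem}\label{lem:induce}
Let $N\trianglelefteq G$ and $N\leq A\trianglelefteq B\leq G$. Suppose that
$A$ has a $B$-invariant linear character $\mu$ that is nontrivial on $N$.
Then, for each prime $p$, some $\chi\in\Irr(G|N)$ satisfies
\[\chi(1)_p\leq|G:B|_p\,\sqrt{|B:A|_p}.\]
\end{lem}

\begin{proof}
The squares of the degrees in $\Irr(B|\mu)$ add up to $|B:A|$, so some
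$\psi\in\Irr(B|\mu)$ has $\psi(1)_p^2\leq|B:A|_p$. Some irreducible
constituent $\chi$ of $\psi^G$ has $\chi(1)_p\leq\psi^G(1)_p$, and $\chi$
lies over $\mu_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
By Theorem~\ref{thm:reduction}, it is enough to rule out a counterexample
to Conjecture~\ref{conj:B}. By Section~\ref{sec:4}, in a counterexample
$H$ acts on $V=\Irr(N)$ as in Proposition~\ref{prop:natural}. In
particular, $|N|\geq q^n$. We find $\chi\in\Irr(G|N)$ with
$\chi(1)_p<|N|$.

Choose a quasisimple subgroup $K\leq H$ fixing a nonzero vector
$\lambda\in V$, as follows. In the linear, unitary, and symplectic cases,
take the standard subgroups $\SL_{n-1}(q)$, $\SU_{n-1}(q)$, and
$\Sp_{n-2}(q)$. In the orthogonal case, take the stabilizer of a
nonsingular vector, which is a group $\Omega_{n-1}^{\epsilon'}(q)$ for odd
$q$ and $\Sp_{n-2}(q)$ for even $q$. The order formulas give
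\[|H:K|_p\leq q^{n-1}<|N|.\]

Suppose first that $H$ is neither $\SL_5(2)$ nor $\Sp_8(2)$. Then
$K/\bZ(K)$ is not in \eqref{eq:exc}, so the Schur multiplier of $K$ has
order prime to $p$. Let $B$ be the preimage of $K$ in $G$. The group
$B/\ker(\lambda)$ is a central extension of the perfect group $K$ by a
group of order $p$, and therefore splits. Hence $\lambda$ extends to $B$,
and Lemma~\ref{lem:induce} with $A=B$ gives the required character.

Finally, let $H=\SL_5(2)$ or $\Sp_8(2)$. In both cases $|H|_2=|N|^2$. Let
$z\in H$ be a transvection on $V$. Its centralizer $Y$ is
$2^{1+6}{:}\SL_3(2)$ or $2^7{:}\Sp_6(2)$, and has odd index in $H$. The
group $Y$ is perfect. Indeed, in the first case the Frattini quotient of
$2^{1+6}$ is the sum of the natural module and its dual. In the second,
$2^7$ is the indecomposable orthogonal module, which has no nonzero
trivial quotient.

Now let $\lambda$ be the unique nonzero vector of $[V,z]$, which is fixed
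by $Y$. Let $A$ and $B$ be the preimages in $G$ of $\langle z\rangle$ and
$Y$. Taking commutators with a preimage of $z$ defines a homomorphism
$Y\to N/\ker(\lambda)$, and this is trivial because $Y$ is perfect. So
$A/\ker(\lambda)$ is central in $B/\ker(\lambda)$, and $\lambda$ extends to
a $B$-invariant linear character of $A$. Lemma~\ref{lem:induce} now gives
$\chi\in\Irr(G|N)$ with $\chi(1)_2^2\leq|H|_2/2<|N|^2$.
\end{proof}

\end{document}
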